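\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
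\newcommand{\divis}{\operatorname{div}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Non-uniruled surfaces with vector fields]{Non-uniruled surfaces of general type\\ with global vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in odd characteristic every smooth projective surface has a purely inseparable alteration by a smooth surface with ample canonical class and arbitrarily many global vector fields. In particular, smooth canonically polarized surfaces with non-reduced automorphism group scheme need not be uniruled. This solves a problem of Tziolas; such examples were previously known only in characteristic two. The proof removes the rational double points of a radical cover by passing to further radical covers, which preserves the supply of vector fields. With a multiplicative variant we construct, for every prime $p$ and every $n\geq 1$, a smooth canonically polarized surface without rational curves whose connected automorphism group scheme is $\mu_{p^n}$.
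\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the constraints that a global vector field imposes on a smooth surface of general type. We first recall the background.

Fix an algebraically closed field $k$, and let $X$ be a smooth projective surface that is \emph{canonically polarized}, meaning that $\omega_X$ is ample. The group scheme $\Aut_{X/k}$ is finite \cite{MDLM}, with Lie algebra $H^0(X,\Theta_{X/k})$. Non-zero vector fields can therefore exist only in characteristic $p>0$. They are the reason why the moduli stack of such surfaces fails to be Deligne--Mumford.

The classical examples, due to Lang \cite{Lang} and Russell \cite{Russell}, are built from Tango curves and are uniruled. There is further evidence linking vector fields to rational curves. When Rudakov and Shafarevich \cite{RS} excluded vector fields on K3 surfaces, one step was to show that such a surface would be unirational. Tziolas proved that a canonically polarized surface with a vector field is unirational if $K_X^2$ is small compared with $p$ (\cite{Tz17b}, Theorem 1.1). In characteristic two, on the other hand, Shepherd-Barron found non-uniruled examples (\cite{SB}, Theorem 5.3), and Liedtke \cite{Liedtke} obtained unbounded families of them. Tziolas posed the remaining case as Problem 11.1 in \cite{Tz17a}, and returned to it in \cite{Tz17b} and \cite{Tz22}: \emph{In characteristic $p>2$, can a smooth canonically polarized surface with a non-zero global vector field fail to be uniruled?}

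The difficulty lies in the word ``smooth''. Ekedahl gave examples with rational double points in all characteristics (\cite{Ek87}, pages 145--146), but their vector fields do not extend to the resolution; compare the introduction of \cite{ST23}. Schr\"oer and Tziolas recently showed that every smooth projective surface has a purely inseparable alteration by a surface with rational double points on which a Frobenius kernel of $\PGL_2$ acts faithfully (\cite{ST26}, Theorem 5.1). They also proved that for $p\geq 3$ no such action exists on a smooth surface of general type. Our first result is that smoothness can be achieved over every surface, with as many vector fields as one likes:

\begin{maintheorem}
(See Thm.\ \ref{thm:alteration})
Suppose $p\geq 3$. Let $S$ be a smooth projective surface and $\shM$ an ample invertible sheaf with $h^0(\shM)\neq 0$. Then there is a purely inseparable alteration $X\ra S$ such that $X$ is smooth, $\omega_X$ is ample, and
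$$
H^0(X,\Theta_{X/k})\simeq H^0(S,\shM).
$$
\end{maintheorem}

Such alterations change neither uniruledness nor the fundamental group. So vector fields impose no restriction on either, and the question has an affirmative answer:

\begin{maintheorem}
(See Cor.\ \ref{cor:non-uniruled})
For each $p\geq 3$ and $n\geq 1$ there is a non-uniruled smooth canonically polarized surface with $h^0(\Theta_{X/k})=n$. There are also simply connected ones with $h^0(\Theta_{X/k})\geq n$.
\end{maintheorem}

The surface $X$ is obtained in three steps. The first is a radical cover $z^q=f$ as in Ekedahl's examples, where $q$ is a power of $p$. We resolve its singularities. This destroys the vector fields, but the twisted form $dz$ survives, and all its zeros now lie on exceptional curves that are tangent to its kernel. In the second step we adjoin $z^{1/p}$. The resulting surface $Y$ has rational double points of type $A_{p-1}$, and the exceptional curves provide \emph{global} divisors that generate all local class groups. In the third step we take the $p$-th root of a function with poles along such a divisor. Near each singularity of $Y$, this is the cover of the rational double point by a smooth surface. The desired vector fields point along the fibers of the last cover.

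These vector fields are additive, and the surfaces contain rational curves. Neither feature is forced, as a multiplicative variant of the construction shows. It works in characteristic two as well:

\begin{maintheorem}
(See Thm.\ \ref{thm:no rational curves})
For each $p>0$ and $n\geq 1$ there is a smooth canonically polarized surface $X$ that contains no rational curve and has $\Aut^0_{X/k}\simeq\mu_{p^n}$.
\end{maintheorem}

\emph{The sections are arranged as follows:}
Section \ref{sec:generalities} collects facts on radical covers and contains the local computation behind all our smoothness statements. In Section \ref{sec:leaves} we find ample curves that are tangent to a twisted form and pass through its zeros. Section \ref{sec:smoothing} turns these into smooth surfaces with vector fields, and Section \ref{sec:alterations} applies this to an arbitrary surface. Section \ref{sec:fibrations} develops the multiplicative variant for semistable fibrations, and Section \ref{sec:no rational curves} gives the examples without rational curves.

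\section{Generalities}
\label{sec:generalities}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $q>1$ is a power of $p$. Surfaces are integral, separated and of finite type, and points are closed points. A \emph{purely inseparable alteration} is a proper surjective morphism of surfaces inducing a finite purely inseparable extension of function fields. We often denote pullbacks of invertible sheaves and divisors by the same symbol. An invertible sheaf $\shL$ \emph{generates $2$-jets} if its global sections surject onto $\shL_P/\maxid_P^3\shL_P$ for all points $P$. On a projective surface this holds after tensoring with any sufficiently high power of an ample sheaf.

Let $V$ be a smooth surface and $\shN$ an invertible sheaf, with local generators $e_i$ on an open covering $V_i$, related by $e_j=c_{ij}e_i$. An \emph{$\shN$-cover of degree $q$} is a finite morphism $\pi:U\ra V$ given over $V_i$ by an equation $\xi_i^q=f_i$, with gluing $\xi_i=c_{ij}\xi_j+b_{ij}$, where $f_i$ and $b_{ij}$ are regular functions. For $q=p$ these are the $\alpha_\shN$-torsors of Ekedahl \cite{Ek88}. The following facts are standard.

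\begin{lemma}
\label{lem:covers}
For such a cover the following holds:
\begin{enumerate}
\item The sheaf $\pi_*\O_U$ has a filtration starting with $\O_V$, with subquotients $\shN^{\otimes -j}$ for $0\leq j<q$.
\item The dualizing sheaf is $\omega_U=\pi^*(\omega_V\otimes\shN^{\otimes q-1})$.
\item Over $V_i$ we have $\Omega^1_{U/k}=\pi^*\Omega^1_{V/k}/(df_i)\oplus\O_U\,d\xi_i$. Hence $U$ is smooth precisely over the points where $df_i\neq 0$. If the $df_i$ have isolated zeros, then $U$ is a normal surface.
\item The rule $e_i\mapsto\partial/\partial\xi_i$ identifies $\pi^*\shN$ with a subsheaf of $\Theta_{U/k}$ that is locally a direct summand.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), filter by the degree in $\xi_i$. The scheme $U$ is a divisor with normal sheaf $\shN^{\otimes q}$ in an affine bundle over $V$ with relative cotangent sheaf $\shN^{\otimes -1}$, so adjunction gives (2). The remaining statements follow from $d(\xi_i^q-f_i)=-df_i$ and Serre's Criterion.
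\end{proof}

Now let $Y$ be a normal surface and $\varphi\in k(Y)$ a function that is not a $p$-th power. Let $X$ be the normalization of $Y$ in the field $k(Y)(\zeta)$, where $\zeta^q=\varphi$. Then $X\ra Y$ is a finite homeomorphism. By excellence, the complete local rings of $X$ are the integral closures of the complete local rings $R$ of $Y$ in $\Frac(R)(\zeta)$. These fields are graded by $\ZZ/q\ZZ$, with $\deg(\zeta)=1$. The following computation is the source of smoothness in this paper.

\begin{lemma}
\label{lem:local}
Let $R=k[[u,v,x]]/(x^q-uv)$ and $\zeta^q=\epsilon u^av^b$, where $\epsilon\in R^\times$ and $a,b$ are integers with $a\not\equiv b$ modulo $p$. Then the integral closure of $R$ in $\Frac(R)(\zeta)$ is a power series ring $k[[s,t]]$. It is a graded subring, and $s,t$ are homogeneous of degrees $i,-i$ for some $i$ prime to $p$.
\end{lemma}

\begin{proof}
Replacing $\zeta$ by $\zeta/x^b$, we may assume $b=0$. Choose integers with $ia+jq=1$, and set $s=\zeta^iu^j$ and $t=x/s$. Then $s^q=\epsilon^iu$ and $t^q=\epsilon^{-i}v$ and $st=x$. These three elements generate the maximal ideal of $R$ and satisfy the same relation as $u,v,x$. So $R=k[[s^q,t^q,st]]$. The normal ring $k[[s,t]]$ is finite over $R$, and its field of fractions is $\Frac(R)(s)=\Frac(R)(\zeta)$, because $i$ is prime to $p$. The assertions follow.
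\end{proof}

To compute all vector fields we use the following observation, which is contained in \cite{ST23}, Corollary 6.6.

\begin{lemma}
\label{lem:rank one}
Let $X$ be a smooth canonically polarized surface and $\shF\subset\Theta_{X/k}$ a saturated invertible subsheaf with $h^0(\shF)\neq 0$. Then $H^0(X,\Theta_{X/k})=H^0(X,\shF)$.
\end{lemma}

\begin{proof}
The wedge product of two vector fields lies in $H^0(X,\omega_X^{\otimes -1})=0$. So every vector field lies in $\shF$ generically, hence everywhere.
\end{proof}

\section{Nodal forms and their leaves}
\label{sec:leaves}

Let $W$ be a smooth projective surface and $\shL$ an invertible sheaf, with local generators $e_j=c_{ij}e_i$. We call a section
$$
\alpha\in H^0(W,\Omega^1_{W/k}\otimes\shL^{\otimes p})
$$
a \emph{nodal form} if it is locally of the shape $\alpha=df_i\otimes e_i^p$ with regular functions $f_i$, and its zero scheme is finite and reduced. The zeros are called \emph{nodes}. A reduced curve on $W$ is a \emph{leaf} if $\alpha$ pulls back to zero on its smooth locus.

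Fix a nodal form. The functions $f_i-c_{ij}^pf_j$ have zero differential, so they are $p$-th powers $b_{ij}^p$ of regular functions. Hence the equations $z_i^p=f_i$ define an $\shL$-cover $Y\ra W$ of degree $p$. The surface $Y$ is normal, and its singularities lie over the nodes. We are free to add a $p$-th power to $f_i$, changing $z_i$ accordingly. In local arguments we drop the index $i$.

\begin{lemma}
\label{lem:normal form}
Let $C$ be a leaf.
\begin{enumerate}
\item Let $P$ be a smooth point of $C$, and $v$ a local equation. After adding a $p$-th power we have $f=uv$ with $u\in\O_{W,P}$. If $P$ is a node, then $u,v$ generate $\maxid_P$. Otherwise $u$ is a unit.
\item The pullback of $C$ to $Y$ is $p$ times a reduced curve. At every point that is not a node, $C$ has a local equation $\gamma$ that is a $p$-th power in $\O_Y$, and then $d\gamma\wedge\alpha=0$.
\end{enumerate}
\end{lemma}

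\begin{proof}
(1) The image of $f$ in the discrete valuation ring $\O_{C,P}$ has zero differential, hence is a $p$-th power. So we can achieve $f=uv$. From $df=u\,dv+v\,du$ we see that $P$ is a node if and only if $u(P)=0$. In this case the ideal $\maxid_P$ of the zero scheme is contained in $(u,v)$.

(2) By (1), we may take $f=z^p$ as an equation for $C$ at a general point of each component, and $z$ is part of a regular system of parameters on $Y$. This gives the first statement. Away from the nodes $Y$ is smooth, so the reduced curve has a local equation $r=\sum a_jz^j$ with $a_j\in\O_W$. Then $\gamma=r^p=\sum a_j^pf^j$ is a local equation for $C$, and $d\gamma$ is a multiple of $df$.
\end{proof}

We say that $\alpha$ is \emph{split} if there is a divisor $Z$ on $W$ whose prime components are leaves, such that at each node there are regular parameters $u,v$ with
\begin{equation}
\label{eq:split}
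f=uv,\qquad Z=\divis(u^av^b),\qquad a-b\equiv 1\bmod p.
\end{equation}
The point of this condition is that it yields well-behaved leaves that are as positive as we wish.

\begin{proposition}
\label{prop:ample leaf}
Suppose $\alpha$ is split, and let $\shA$ be an ample invertible sheaf. For all sufficiently large $m$, there is a leaf $\Gamma$ with $\O_W(\Gamma)\simeq\O_W(Z)\otimes\shA^{\otimes pm}$ that contains every node as a smooth point.
\end{proposition}

\begin{proof}
Let $K_0\subset k(W)$ be the subfield of functions $c$ with $dc\wedge\alpha=0$. It contains all $p$-th powers. So $\shG=\O_W(Z)\cap K_0$ is a coherent subsheaf of $F_*\O_W(Z)$, where $F$ is the absolute Frobenius map. For large $m$, the sheaf
$$
\shG\otimes\shA^{\otimes m}\subset F_*(\O_W(Z)\otimes\shA^{\otimes pm})
$$
is globally generated. Its global sections form a vector subspace $N$ of $H^0(W,\O_W(Z)\otimes\shA^{\otimes pm})$. Trivialize $\shA$ near a point $P$. Every germ in $\shG_P$ has the form $\sum a_j^p\gamma_j$ with $a_j\in\O_{W,P}$ and $\gamma_j\in N$. Hence it is congruent to an element of $N$ modulo $\maxid_P^2\O_W(Z)$. Let $\Gamma$ be the zero divisor of a general element of $N$.

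Suppose $P$ is not a node. By Lemma \ref{lem:normal form}, the stalk $\O_W(Z)_P$ has a generator $\eta\in K_0$. Then $\shG_P$ contains $\eta$ and $(f-f(P))\eta$, which are linearly independent modulo $\maxid_P^2\eta$. So the elements of $N$ whose divisor is singular at $P$ form a subspace of codimension at least two. By counting dimensions, $\Gamma$ has only finitely many singular points, and is thus reduced. Away from the nodes it has local equations in $K_0$. At a smooth point of $\Gamma$, the form $\alpha$ is therefore a multiple of the differential of a local equation. So $\Gamma$ is a leaf.

Now let $P$ be a node, with parameters as in \eqref{eq:split}. The function $u\cdot u^{-a}v^{-b}$ is a power of $uv$ times a $p$-th power, so it lies in $\shG_P$. Hence $\Gamma$ has multiplicity at most one at $P$. If $P\notin\Gamma$, there is a unit $\epsilon$ with $\epsilon u^{-a}v^{-b}\in K_0$, and then
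$$
\frac{d\epsilon}{\epsilon}\wedge d(uv)=\Bigl(a\frac{du}{u}+b\frac{dv}{v}\Bigr)\wedge d(uv)=(a-b)\,du\wedge dv.
$$
This is impossible, since only the left side vanishes at $P$.
\end{proof}

\section{The smoothing construction}
\label{sec:smoothing}

In this section $p\geq 3$. Let $W$ be a smooth projective surface, $\shM$ an invertible sheaf, and $\shL=\shM^{\otimes p}$. Our goal is the following:

\begin{theorem}
\label{thm:smoothing}
Suppose there is a split nodal form $\alpha\in H^0(W,\Omega^1_{W/k}\otimes\shL^{\otimes p})$. Then there is a blowing-up $W'\ra W$ of finitely many points and a finite purely inseparable morphism $X\ra W'$ of degree $p^2$, with the following properties:
\begin{enumerate}
\item The surface $X$ is smooth, and $\omega_X$ is ample.
\item The pullback of $\shM$ embeds into $\Theta_{X/k}$.
\item If $\shM$ is nef, not numerically trivial, and $h^0(\shM)\neq 0$, then the induced map $H^0(W,\shM)\ra H^0(X,\Theta_{X/k})$ is bijective, and bracket and $p$-map vanish on this Lie algebra.
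\end{enumerate}
\end{theorem}

We first construct $X$, then establish its smoothness and compute its canonical class. The proof is completed at the end of the section.

Write $M$ for the class of $\shM$. Choose local generators $m_i$ of $\shM$ on an affine open covering, and use $e_i=m_i^p$ as generators of $\shL$. Let $Y\ra W$ be the cover $z_i^p=f_i$ attached to $\alpha$. By Proposition \ref{prop:ample leaf}, there is a leaf $\Gamma$ that contains every node as a smooth point and is so positive that the following holds:
\begin{enumerate}
\item[(a)] The sheaf $\shL(2\Gamma)$ generates $2$-jets, and $H^1(W,\shL(2\Gamma))=0$.
\item[(b)] The class $K_W+\Gamma+\lambda M$ is ample for all rational $0\leq\lambda\leq p^2+p$.
\end{enumerate}

The differences $z_ie_i-z_je_j=b_{ij}e_i$ form a cocycle with values in $\shL$. By (a) it becomes a coboundary in $\shL(2\Gamma)$. So there are local sections $g_i$ of $\O_W(2\Gamma)$ such that the
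$$
\varphi=(z_i+g_i)e_i
$$
glue to a rational section of $\shL$ on $Y$. The possible choices form an affine space under $H^0(W,\shL(2\Gamma))$.

Let $\gamma$ be a local equation for $\Gamma$, and write $g=g_0/\gamma^2$ with $g_0$ regular. Since $\Gamma$ is a leaf, $d\gamma\wedge df$ is divisible by $\gamma$. Hence
\begin{equation}
\label{eq:theta}
\gamma^2\,dg\wedge df=dg_0\wedge df-2g_0\frac{d\gamma\wedge df}{\gamma}
\end{equation}
is regular. So the $dg_i\wedge df_i\otimes e_i^{p+1}$ are local sections of $\omega_W\otimes\shL^{\otimes p+1}(2\Gamma)$. On overlaps they differ by sections of $\omega_W\otimes\shL^{\otimes p+1}$, because the transition functions of $\shL$ are $p$-th powers. Their restrictions to $\Gamma$ thus glue to a section
$$
\theta\in H^0\bigl(\Gamma,\ \omega_W\otimes\shL^{\otimes p+1}(2\Gamma)|\Gamma\bigr).
$$

\begin{lemma}
\label{lem:general choice}
For a general choice of $\varphi$, the section $\theta$ does not vanish at the nodes or at the singular points of $\Gamma$, and all its zeros are simple.
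\end{lemma}

\begin{proof}
By (a), the $2$-jet of $g_0$ at any given point can be prescribed arbitrarily. At a node we have $f=u\gamma$ by Lemma \ref{lem:normal form}, and \eqref{eq:theta} takes the value $2g_0\,du\wedge d\gamma$. So $\theta$ is non-zero there if and only if $g_0$ is a unit. At any other point we may choose $\gamma$ with $d\gamma\wedge df=0$. Then $\theta$ is given by $dg_0\wedge df$, with $df\neq 0$. In both cases non-vanishing is a non-empty open condition on $\varphi$.

At a smooth point of $\Gamma$ that is not a node, we may assume that $t=f$ is a local equation for $\Gamma$. Choose regular parameters $t,y$, and take $\gamma=t$. Up to sign, $\theta$ is given by $\partial g_0/\partial y$. As $p\neq 2$, it has a multiple zero at the point if and only if the coefficients of $y$ and $y^2$ in $g_0$ both vanish. This condition has codimension two, while the point varies on a curve.
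\end{proof}

Fix such a $\varphi$, and let $T\subset\Gamma$ be the set of zeros of $\theta$. Let $\sigma:W'\ra W$ be the blowing-up of $T$, and $\Gamma'$ the strict transform of $\Gamma$. Set $Y'=Y\times_WW'$.

At a point of $T$ we use parameters $t=f$ and $y$ as in the preceding proof. On the chart of $W'$ with coordinates $t,y/t$, the surface $Y'$ is smooth. On the chart with coordinates $y$ and $w=t/y$, it is given by $z^p=yw$. So $Y'$ is normal. Its singularities lie over the nodes and over the points where $\Gamma'$ meets an exceptional curve. Write $Y^\circ\subset Y'$ for the smooth locus, and $\Gamma_Y\subset Y^\circ$ for the reduced preimage of $\Gamma'$. By Lemma \ref{lem:normal form}, the pullback of $\Gamma'$ is $p\Gamma_Y$.

The function $z_i+g_i$ is not a $p$-th power on $Y$, by Lemma \ref{lem:covers} (3). We define $X$ as the normalization of $Y'$ in the field extension given by
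$$
\zeta_i^p=z_i+g_i.
$$
The rational section $\zeta_im_i$ of $\shM$ does not depend on $i$.

\begin{proposition}
\label{prop:smooth}
The surface $X$ is smooth. Over $Y^\circ$, it is an $\shN$-cover of degree $p$ for $\shN=\shM(2\Gamma_Y)$, and the preimage of $\Gamma_Y$ is reduced.
\end{proposition}

\begin{proof}
We begin with a point $P\in T$. Here $z^p=t$ and $g=g_0/t^2$. Since $\theta$ has a simple zero, we can write
$$
g_0=c_0+c_1t+g_2,
$$
with $c_0,c_1\in k$ and $g_2\in\maxid_P^2$, where $y^2$ has non-zero coefficient in $g_2$. The function $(c_0+c_1t)/t^2$ is the $p$-th power of some $b_P\in k(z)$, and therefore
\begin{equation}
\label{eq:at T}
(\zeta-b_P)^p=z+g_2/t^2.
\end{equation}

Now let $Q\in Y^\circ$, and let $r$ be a local equation for $\Gamma_Y$. We claim that there is some $b\in k(Y)$ such that for $\xi=r^2(\zeta-b)$, the function $\xi^p$ is regular at $Q$, with non-zero differential. There are three cases, and each uses Lemma \ref{lem:covers} (3) for $Y'\ra W'$.

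If $Q$ lies neither on $\Gamma_Y$ nor over $T$, take $r=1$ and $b=0$. Then $\xi^p=z+g$ with $g$ regular on $W'$, and $dz+dg\neq 0$.

If $Q$ lies over a point $P\in T$, it is not on $\Gamma_Y$. Take $r=1$ and $b=b_P$. The function $g_2/t^2$ is regular on $W'$ at the image of $Q$, so the same argument applies to \eqref{eq:at T}.

If $Q\in\Gamma_Y$, its image in $W$ is neither a node nor in $T$. Take $b=0$ and $\gamma=r^p$. Then $\xi^p=\gamma^2z+g_0$, whose differential at $Q$ is $dg_0$. This is non-zero modulo $df$, because $\theta$ does not vanish.

This proves the claim. The ring $\O_{Y',Q}[\xi]$ is regular, hence equals the local ring of $X$. The generators $r^{-2}m$ of $\shN$ satisfy $\xi\cdot r^{-2}m=(\zeta-b)m$. So two local generators are related by $\xi=c\xi'+b'$, where $c$ is a transition function of $\shN$ and $b'\in k(Y)$. The function $b'$ is regular, because its $p$-th power is. Thus we have an $\shN$-cover. At a general point of a component of $\Gamma_Y$, the preimage of $\Gamma_Y$ is given by $\xi^p=g_0$ with $\partial g_0/\partial y\neq 0$, so it is reduced.

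It remains to treat the singular points of $Y'$. Over a node we have
$$
z^p=u\gamma\qquad\text{and}\qquad\zeta^p=(\gamma^2z+g_0)\cdot\gamma^{-2},
$$
and $g_0$ is a unit. At the singular point over $P\in T$, equation \eqref{eq:at T} becomes
$$
z^p=yw\qquad\text{and}\qquad(\zeta-b_P)^p=(w^2z+g_2/y^2)\cdot w^{-2},
$$
and $g_2/y^2$ is a unit at $y=w=0$. As $p\neq 2$, Lemma \ref{lem:local} shows in both cases that $X$ is smooth.
\end{proof}

For the intersection numbers, let $\Gamma_j$ be an irreducible component of $\Gamma$, with strict transform $\Gamma_j'$. The number of points of $T$ on $\Gamma_j$ is the degree $(K_W+(p^2+p)M+2\Gamma)\cdot\Gamma_j$ of $\theta$ on this component. They are smooth points of $\Gamma$, so
\begin{equation}
\label{eq:negative}
\Gamma'\cdot\Gamma_j'=-\bigl(K_W+\Gamma+(p^2+p)M\bigr)\cdot\Gamma_j.
\end{equation}

\begin{proposition}
\label{prop:ample}
The dualizing sheaf $\omega_X$ is ample.
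\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:covers} (2) to $Y'\ra W'$ and to the cover of $Y^\circ$. The complement of the preimage of $Y^\circ$ in $X$ is finite, so $K_X$ is numerically the pullback of
$$
\Lambda=K_{W'}+(p-1)pM+(p-1)\Bigl(M+\frac{2}{p}\Gamma'\Bigr).
$$
Using $K_{W'}+\Gamma'=\sigma^*(K_W+\Gamma)$, we rewrite this as
$$
\Lambda=\sigma^*\bigl(K_W+\Gamma+(p^2-1)M\bigr)+\Bigl(1-\frac{2}{p}\Bigr)\Gamma'.
$$
By (b) and $p>2$, this is positive on the exceptional curves and on all other curves not contained in $\Gamma'$. From \eqref{eq:negative} and (b) we get
$$
\Lambda\cdot\Gamma_j'=\frac{2}{p}\Bigl(K_W+\Gamma+\frac{p^2+p}{2}M\Bigr)\cdot\Gamma_j>0.
$$
So $\Lambda$ is positive on every curve. It is represented by a non-zero effective $\mathbb{Q}$-divisor, hence $\Lambda^2>0$. By the Nakai Criterion $\Lambda$ is ample, and so is its pullback under the finite morphism $X\ra W'$.
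\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smoothing}]
Statement (1) is already established. Let $\Gamma_X\subset X$ be the closure of the preimage of $\Gamma_Y$. It is reduced, and $p\Gamma_X$ is the pullback of $\Gamma'$. By Proposition \ref{prop:smooth} and Lemma \ref{lem:covers} (4), the rule $m_i\mapsto\partial/\partial\zeta_i$ makes $\shF=\shM(2\Gamma_X)$ a saturated subsheaf of $\Theta_{X/k}$ outside a finite set. Both sheaves are locally free, so this holds on all of $X$. This gives (2).

Under the assumptions of (3), Lemma \ref{lem:rank one} yields $H^0(X,\Theta_{X/k})=H^0(X,\shF)$. For $\nu=1,2$, formula \eqref{eq:negative} and (b) give
$$
\Bigl(M+\frac{\nu}{p}\Gamma'\Bigr)\cdot\Gamma_j'=-\frac{\nu}{p}\Bigl(K_W+\Gamma+\bigl(p^2+p-\frac{p}{\nu}\bigr)M\Bigr)\cdot\Gamma_j<0.
$$
So every section of $\shM(\nu\Gamma_X)$ vanishes on the reduced curve $\Gamma_X$, and we infer $H^0(X,\shF)=H^0(X,\shM)$.

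Next we use the filtrations from Lemma \ref{lem:covers} (1). For $j\geq 1$, the sheaves $\shM^{\otimes 1-j}(-2j\Gamma_Y)$ on $Y^\circ$ and $\shM^{\otimes 1-pj}$ on $W'$ have no non-zero sections. Indeed, the corresponding divisor classes on $Y'$ and $W'$ have negative degree with respect to an ample class. Consequently
$$
H^0(X,\shM)=H^0(Y',\shM)=H^0(W',\shM)=H^0(W,\shM).
$$
Every vector field thus has the form $s\,\partial/\partial\zeta_i$ with $s\in k(W)$. Since $\partial/\partial\zeta_i$ annihilates $k(W)$, these derivations commute and have vanishing $p$-th power.
\end{proof}

\section{Purely inseparable alterations}
\label{sec:alterations}

We continue to assume $p\geq 3$. We now show that the hypothesis of Theorem \ref{thm:smoothing} can be met on a purely inseparable alteration of any given surface. The outcome is our main result:

\begin{theorem}
\label{thm:alteration}
Let $S$ be a smooth projective surface and $\shM$ an ample invertible sheaf with $h^0(\shM)\neq 0$. Then there is a purely inseparable alteration $X\ra S$, with $X$ smooth and canonically polarized, such that
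$$
H^0(X,\Theta_{X/k})\simeq H^0(S,\shM),
$$
with trivial bracket and $p$-map. If $\shM$ is very ample, the alteration can be chosen of degree $p^3$.
\end{theorem}

We start with the cover used by Ekedahl \cite{Ek87}; see also \cite{Langer}, Section 5.1. Choose $q$ so large that $\shM^{\otimes p^2q}$ generates $2$-jets. For very ample $\shM$ we may take $q=p$. Let $m_i$ be local generators of $\shM$, and let $h=h_im_i^{p^2q}$ be a general global section of $\shM^{\otimes p^2q}$. Having a degenerate critical point at a given point is a condition of codimension three on $h$. So all critical points of the $h_i$ are non-degenerate.

The equations $x_i^q=h_i$ define an $\shM^{\otimes p^2}$-cover $V\ra S$ of degree $q$, and $V$ is a normal surface. Let $W\ra V$ be its minimal resolution of singularities. The transition functions of $\shM^{\otimes p^2}$ are $p$-th powers, so the $dx_i\otimes m_i^{p^2}$ glue to a section
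$$
\alpha\in H^0(W,\Omega^1_{W/k}\otimes\shM^{\otimes p^2}).
$$

\begin{proposition}
\label{prop:split}
The section $\alpha$ is a split nodal form, with respect to $\shL=\shM^{\otimes p}$.
\end{proposition}

\begin{proof}
It is locally exact by construction. By Lemma \ref{lem:covers} (3), it has no zeros over the smooth locus of $V$.

Consider a singular point of $V$, and let $x$ be $x_i$ minus its value at this point. By the Morse Lemma, the complete local ring is $k[[u,v,x]]/(x^q-uv)$. Its minimal resolution is covered by $q$ charts, with coordinates
$$
u_j=u/x^j,\qquad v_j=x^{j+1}/u\qquad(0\leq j\leq q-1).
$$
The exceptional curves $E_1,\ldots,E_{q-1}$ form a chain. On the $j$-th chart, $E_j$ is given by $v_j=0$ if $j\geq 1$, and $E_{j+1}$ is given by $u_j=0$ if $j\leq q-2$. We have $x=u_jv_j$. So the zero scheme of $\alpha$ along the chain consists of the $q$ origins of the charts, with reduced structure. The exceptional curves are leaves, since $x$ vanishes on them.

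Each origin lies on an exceptional curve. Hence the factorization $x=u_jv_j$ already exists in the local ring of $W$, after multiplying the factors with mutually inverse units. The divisor $\sum_j jE_j$ is given by $u_j^{j+1}v_j^j$ on the charts with $j\leq q-2$, and by $v_{q-1}^{q-1}$ on the last chart. In all cases, the exponent of $u_j$ minus the exponent of $v_j$ is congruent to $1$ modulo $p$. So the sum $Z$ of these divisors over all singular points of $V$ satisfies \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alteration}]
The pullback of $\shM$ to $W$ is nef and big. For $j\geq 1$, the sheaves $\shM^{\otimes 1-p^2j}$ on $S$ have no non-zero sections. So Lemma \ref{lem:covers} (1) and the normality of $V$ give
$$
H^0(W,\shM)=H^0(V,\shM)=H^0(S,\shM).
$$
By Proposition \ref{prop:split}, we may apply Theorem \ref{thm:smoothing} to $W$. The composite morphism $X\ra W\ra S$ is a purely inseparable alteration of degree $p^2q$.
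\end{proof}

This settles Problem 11.1 of \cite{Tz17a}:

\begin{corollary}
\label{cor:non-uniruled}
In Theorem \ref{thm:alteration}, the surfaces $X$ and $S$ have isomorphic \'etale fundamental groups, and $X$ is uniruled if and only if $S$ is. Moreover, for each $n\geq 1$ there are non-uniruled smooth canonically polarized surfaces $X$ of each of the following kinds:
\begin{enumerate}
\item $X$ surjects onto an abelian surface, and the Frobenius kernel of $\Aut_{X/k}$ is $\alpha_p^{\oplus n}$.
\item $X$ is simply connected, and $h^0(\Theta_{X/k})\geq n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Some iterated relative Frobenius map $S_1\ra S$ factors as $S_1\dashrightarrow X\ra S$, with a dominant purely inseparable rational map on the left. This gives the statement on uniruledness. Both maps induce surjections of fundamental groups, since a purely inseparable extension is linearly disjoint from every separable one. The composite induces an isomorphism, hence so does $X\ra S$.

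For (1), let $S=E\times E$ for an elliptic curve $E$, and let $\shM$ be the exterior product of invertible sheaves of degrees $1$ and $n$. Then $h^0(\shM)=n$. The Lie algebra $k^n$ with trivial bracket and $p$-map corresponds to $\alpha_p^{\oplus n}$ (\cite{DG}, Chapter II, \S 7).

For (2), let $S$ be the Kummer surface of $E\times E$ with $E$ ordinary, and $\shM$ sufficiently ample. This is a K3 surface, hence simply connected, and its Picard number is at most $16+4<22=b_2(S)$. As in \cite{Shioda}, this rules out that $S$ is uniruled. Indeed, otherwise $S$ is the image of a blowing-up of some $C\times\PP^1$, and its second $\ell$-adic cohomology group is spanned by divisor classes.
\end{proof}

\section{Semistable fibrations and multiplicative actions}
\label{sec:fibrations}

From now on $p>0$ is arbitrary, and $q=p^n$ with $n\geq 1$. Let $E$ be an ordinary elliptic curve, $S$ a smooth projective surface, and $f:S\ra E$ a \emph{semistable fibration}: the fibers are connected and reduced, with at most ordinary double points. Suppose we are given a function $g\in k(S)^\times$ whose divisor $\sum r_iB_i+V$ has the following properties:
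\begin{enumerate}
\item[(A)] The reduced curve $B=\sum B_i$ is \'etale over $E$, and the $r_i$ are prime to $p$.
\item[(B)] The divisor $V$ is supported on fibers. At each double point of a fiber, its multiplicities along the two branches are not congruent modulo $p$.
\end{enumerate}
Note that $B$ avoids the double points. The result of this section is:

\begin{theorem}
\label{thm:multiplicative}
There is a finite purely inseparable morphism $X\ra S$ of degree $q^2$, where $X$ is smooth and carries a faithful action of $\mu_q$, such that $K_X$ is numerically the pullback of $K_S+(1-1/q)B$. If this class is ample, the generic fiber of $f$ has genus at least two, and $f$ is not smooth, then $\Aut^0_{X/k}=\mu_q$.
\end{theorem}

Let $E_1\ra E$ be the iterated relative Frobenius map of degree $q$ with target $E$, and set $Y=S\times_EE_1$. This Frobenius base change is the one used for Lefschetz fibrations in \cite{ST26}, Section 5. As in Proposition 5.2 of that paper, $Y$ is normal, with singularities $x^q=uv$ over the double points of the fibers. Here $x$ is a uniformizer on $E_1$, and $x^q=uv$ describes $f$ in formal coordinates $u,v$ on $S$. Since $E$ and $E_1$ have trivial dualizing sheaves, $\omega_Y$ is the pullback of $\omega_S$.

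The curve $E_1$ is ordinary, so it has a divisor class of order exactly $q$. Let $\lambda\in k(E_1)$ be a function whose divisor is $q$ times a representative of this class. Then $\lambda$ is not a $p$-th power. So $d\lambda/\lambda$ is a non-zero regular form, which vanishes nowhere. In other words, $\lambda$ is locally a $q$-th power times a unit $\epsilon_0(x)$ with $\epsilon_0'(0)\neq 0$. The function $\lambda g$ is not a $p$-th power on $Y$, because the derivation $\partial/\partial x$ over $k(S)$ does not annihilate it. We define $X$ as the normalization of $Y$ in the extension
$$
\zeta^q=\lambda g.
$$

\begin{proposition}
\label{prop:multiplicative}
The surface $X$ is smooth, and $\mu_q$ acts faithfully on it, with quotient $Y$. Let $B_X$ be the reduced preimage of $B$. Then $K_X$ is the pullback of $K_Y$ plus $(q-1)B_X$, and $qB_X$ is the pullback of $B$. The zero scheme of a generator $\delta$ of $\Lie(\mu_q)$ is the disjoint union of $B_X$ and the reduced points over the double points of the fibers.
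\end{proposition}

\begin{proof}
We determine the complete local rings. Over a point where $f$ is smooth, the complete local rings of $S$ and $Y$ are $k[[x^q,y]]$ and $R=k[[x,y]]$. If the point lies on $B$, we take $y$ as an equation for $B$. Up to $q$-th powers in $\Frac(R)$ we have
$$
\lambda g=\epsilon y^r,\qquad\epsilon=\epsilon_0(x)\,\epsilon_1(x^q,y),
$$
where $\epsilon$ and $\partial\epsilon/\partial x$ are units. Here $r=0$ outside $B$, and $r$ is prime to $p$ on $B$. In the first case the integral closure is the regular ring $R[s]$ with $s^q=\epsilon$. In the second case choose $i$ with $ir\equiv 1$ modulo $q$. Then the integral closure is the regular ring $R[s]$ with $s^q=\epsilon^iy$, and $s$ is an equation for $B_X$. In both cases $s$ is homogeneous, of degree prime to $p$. Over a double point, $\lambda g$ equals $\epsilon u^av^b$ up to $q$-th powers, with $a\not\equiv b$ modulo $p$ by (B). So Lemma \ref{lem:local} applies.

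Thus $X$ is smooth, and its complete local rings are graded by $\ZZ/q\ZZ$. Since $\O_{X,P}$ is the intersection of its completion with $k(X)$, the grading of $k(X)$ restricts to $\O_X$, with degree zero part $\O_Y$. This is the desired action. We may assume that $\delta$ acts on homogeneous elements as multiplication by the degree. In the above coordinates it is a non-zero multiple of $s\,\partial/\partial s$ or of $s\,\partial/\partial s-t\,\partial/\partial t$, which gives its zero scheme.

Finally, the projection onto the degree zero part is a section of the relative dualizing sheaf of $X\ra Y$ over the smooth locus of $Y$. The $R[s]$-module $\Hom_R(R[s],R)$ is generated by the coefficient of $s^{q-1}$, and the projection is $s^{q-1}$ times this generator. So our section has divisor $(q-1)B_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiplicative}]
Only the last assertion remains. The $B_i$ are disjoint elliptic curves, so $(K_S+B)\cdot B_i=0$. Ampleness of $K_S+(1-1/q)B$ then gives $B_i^2<0$. Thus $B_X$ is a disjoint union of curves with negative self-intersection, and $h^0(\O_X(B_X))=1$. The saturation of $\O_X\delta\subset\Theta_{X/k}$ is $\O_X(B_X)$. By Lemma \ref{lem:rank one}, the Lie algebra of $G=\Aut^0_{X/k}$ is spanned by $\delta$.

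The finite connected group scheme $G$ is therefore the spectrum of a ring $k[\tau]/(\tau^{p^m})$. Its closed subschemes are determined by their length. So the subgroup schemes $\mu_p$ and $\mu_q$ are iterated Frobenius kernels, and hence normal. Where $\delta$ does not vanish, the stabilizers have trivial Lie algebra, so $G$ acts freely on a dense open set. It follows that $G/\mu_q$ acts on $Y=X/\mu_q$, again freely on a dense open set.

Suppose $G\neq\mu_q$. Then $\Lie(G/\mu_q)$ provides a non-zero vector field $\delta'$ on $Y$. Let $P\in X$ lie over a double point of a fiber. The scheme of $\mu_p$-fixed points is $G$-stable, and it contains the reduced point $P$ as a connected component. So $P$ is fixed by $G$, and its image $Q\in Y$ is fixed by $G/\mu_q$. In particular $\delta'(x)$ vanishes at $Q$. The image of $\delta'$ in the pullback of $\Theta_{E_1/k}$ is a section of a trivial invertible sheaf, and it vanishes at $Q$. Hence it is zero, and $\delta'$ is tangent to the fibers of $Y\ra E_1$. But the generic fiber is smooth of genus at least two, so $\delta'=0$, a contradiction.
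\end{proof}

\section{Surfaces without rational curves}
\label{sec:no rational curves}

In this last section we construct fibrations to which Theorem \ref{thm:multiplicative} applies, and deduce:

\begin{theorem}
\label{thm:no rational curves}
For each $p>0$ and $n\geq 1$ there is a smooth canonically polarized surface $X$ that contains no rational curve and has $\Aut^0_{X/k}\simeq\mu_{p^n}$.
\end{theorem}

We use a cover branched along the lines of the projective plane over $\FF_p$. Covers branched along this arrangement were used by Easton \cite{Easton} to violate the Bogomolov--Miyaoka--Yau inequality. Set
$$
d=p^2+p+1\qquad\text{and}\qquad e=p+1.
$$
The plane has $d$ lines and $d$ points defined over $\FF_p$. Each of the lines contains $e$ of the points, and each of the points lies on $e$ of the lines. Choose a point $o\in\PP^2(k)$ on none of the lines. Let $S_0$ be the blowing-up of $o$ and the $d$ points, with exceptional curves $A_o$ and $A_1,\ldots,A_d$. The strict transforms $L_1,\ldots,L_d$ of the lines have $L_i^2=-p$.

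Projection from $o$ gives a semistable fibration $S_0\ra\PP^1$. A line through $o$ contains at most one of the $d$ points. So each singular fiber consists of some $A_j$ and one further smooth rational curve. The curve $B_0=A_o+\sum L_i$ is a disjoint union of sections. Divide the product of the equations of the $d$ lines by the $d$-th power of the equation of a general line through $o$. The resulting function has divisor
$$
\sum L_i-dA_o+e\sum A_j-dF,
$$
where $F$ is a smooth fiber.

Let $E$ be an ordinary elliptic curve. Choose a morphism $E\ra\PP^1$ of degree $e$, which is necessarily separable. After composing with a general automorphism of $\PP^1$, it is \'etale over the images of the singular fibers. Then $S_1=S_0\times_{\PP^1}E$ is smooth and semistable over $E$. Every divisor of degree $e$ on $E$ is linearly equivalent to $e$ times a point. Multiplying our function by a suitable function on $E$, we thus obtain $g_1\in k(S_1)^\times$ with
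$$
\divis(g_1)=\sum L_i-dA_o+eV_1,
$$
where $V_1$ is $\sum A_j$ plus a multiple of a fiber. Define $S$ as the normalization of $S_1$ in the extension $g^e=g_1$, and let $B\subset S$ be the reduced preimage of $B_0$.

\begin{proposition}
\label{prop:example}
The surface $S$ is smooth and contains no rational curve. The morphism $S\ra E$ is a semistable fibration that is not smooth, with generic fiber of genus at least two. The function $g$ satisfies {\rm (A)} and {\rm (B)}, and $K_S+(1-1/q)B$ is ample.
\end{proposition}

\begin{proof}
The integer $e$ is prime to $p$, and $d\equiv 1$ modulo $e$. So $S\ra S_1$ is a tame cyclic cover that is \'etale outside $B_0$. Along $B_0$ it is \'etale locally obtained by taking an $e$-th root of a local equation. Since the branch curve is \'etale over $E$, the surface $S$ is smooth, and $S\ra E$ is semistable but not smooth. The multiplicities of $g$ along $B$ are $1$ and $-d$, which are prime to $p$. At each double point of a fiber, the multiplicities of $g$ along the two branches differ by one. This gives (A) and (B).

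Each irreducible component of a fiber of $S_1\ra E$ is a projective line meeting the branch curve transversally in $N$ points, where $N$ is $e$ or $d+1-e$ or $d+1$. In all cases $N\geq e\geq 3$. Its preimage in $S$ is smooth and connected, with canonical class of degree
$$
N(e-1)-2e\geq e(e-3)\geq 0.
$$
The degree is positive for the smooth fibers, where $N=d+1>e$. As $E$ is not rational, it follows that $S$ contains no rational curve.

By the Hurwitz Formula, $K_S+(1-1/q)B$ is the pullback under the finite morphism $S\ra S_0$ of
$$
\Lambda=K_{S_0/\PP^1}+cB_0,\qquad c=1-\frac{1}{eq}.
$$
Note that $5/6\leq c<1$. Let $H$ be the pullback of the class of a line. Then $F=H-A_o$ and $K_{S_0/\PP^1}=-H-A_o+\sum A_j$ and $dH=\sum L_i+e\sum A_j$. Therefore
$$
\Lambda=\Bigl(c-\frac{2-c}{d}\Bigr)\sum L_i+\Bigl(1-\frac{(2-c)e}{d}\Bigr)\sum A_j+(1-c)F.
$$
The three coefficients are positive, because $d\geq 7$ and $e/d\leq 3/7$. One computes
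$$
\Lambda\cdot L_i=(1-c)p,\qquad\Lambda\cdot A_j=ce-1,\qquad\Lambda\cdot A_o=1-c,
$$
and these numbers are positive. Any other irreducible curve has positive intersection with $H$, so it meets some $L_i$ or $A_j$, and $\Lambda$ is positive on it as well. Since $\Lambda$ is effective, we get $\Lambda^2>0$, and $\Lambda$ is ample by the Nakai Criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no rational curves}]
Apply Theorem \ref{thm:multiplicative} to the fibration in Proposition \ref{prop:example}, with $q=p^n$. The resulting surface $X$ is smooth and canonically polarized, with $\Aut^0_{X/k}=\mu_q$. It is finite over $S$, and thus contains no rational curve.
\end{proof}

\end{document}
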